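\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{ques}[theorem]{Question}

\newcommand{\K}{{\bf K}}
\newcommand{\mn}{\mathfrak{C}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gs}{\operatorname{gS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ls}{\operatorname{LS}({\bf K})}
\newcommand{\rs}{\mathord{\restriction}}

\title[Stability results from Morley sequences]{Stability results from the convergence\\ of Morley sequences}
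\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be an abstract elementary class with a monster model, and let $\mu>\ls$ be regular. Suppose $\K$ is $\mu$-tame, is stable in $\mu$ and has continuity of $\mu$-nonsplitting. We give a short proof of Leung's theorem comparing the following properties of a regular $\delta\leq\mu$:
\begin{enumerate}
\item $\mu$-nonsplitting has local character $\delta$;
\item the $(\mu,\geq\delta)$-limit models carry a good frame with local character $\delta$;
\item $(\mu,\geq\delta)$-limit models are unique;
\item chains of $\mu^+$-saturated models of cofinality $\geq\delta$ have $\mu^+$-saturated unions;
\item $K_{\mu^+}$ has a $\delta$-superlimit.
\end{enumerate}
We show that (1), (2), (4) and (5) are equivalent and imply (3). Under $(<\mu)$-tameness all five are equivalent. The original hypotheses of stability and continuity above $\mu$ are not needed, and the frame always has symmetry. The proof uses neither reduced towers, full towers nor the Hanf number of the order property. We also recover Leung's list of superstability criteria.
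\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a stable first-order theory, long limit models are unique and long chains of saturated models have saturated unions. For abstract elementary classes (AECs), the local versions of these results go through a symmetry property of nonsplitting. VanDieren \cite{van16} isolated this property and showed that it amounts to the continuity of reduced towers. In the superstable case this yields uniqueness of limit models \cite{gvv}. Boney and VanDieren \cite{bvd} carried the tower analysis over to strictly stable classes, and Vasey \cite[Section 11]{vas18} passed from limit models to chains of saturated models. Leung \cite[Main Theorems 8.1, 8.2]{leung} combined these works with an order property argument from \cite{vv} and obtained the equivalences studied here. The more recent proofs of uniqueness of long limit models \cite{bm,beard} apply to other independence relations, but they still assume a form of symmetry and still develop reduced and full towers.

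We prove both of Leung's main theorems by a shorter route. The first step is symmetry. In the three comparisons below, $\K$ has a monster model, is stable in a regular $\mu>\ls$ and has continuity of $\mu$-nonsplitting. We write $h(\mu)=\beth_{(2^\mu)^+}$.

\begin{theorem}\leavevmode
\begin{enumerate}
\item \cite[Corollary 5.13]{leung} If $\K$ is $\mu$-tame, there is $\lambda<h(\mu)$ such that stability in $[\mu,\lambda)$ implies symmetry of $\mu$-nonsplitting over long limit models.
\item (Theorem \ref{sym}) Symmetry of $\mu$-nonsplitting always holds.
\end{enumerate}
\end{theorem}

A failure of symmetry gives an order of length $\mu^+$. The earlier proofs lengthen it until a Hanf number theorem applies, and this is where they need stability above $\mu$. We keep the length $\mu^+$. Using Fodor's lemma we place new elements above the whole order, $\mu$ times over, and this produces a splitting chain that contradicts stability in $\mu$.

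The second step is that a Morley sequence of length $\mu^+$ converges to the type that generates it (Theorem \ref{conv}). Unions of saturated models are then handled in a few lines, as in the first-order case. Uniqueness of limit models follows by cutting a chain of saturated models of size $\mu^+$ down to size $\mu$. So we reverse the order of \cite{vas18,leung}, where limit models come first.

\begin{theorem}
Let $\K$ be $\mu$-tame with $\delta$-local character of $\mu$-nonsplitting.
\begin{enumerate}
\item \cite[Main Theorem 8.1]{leung} Stability in a long enough interval $[\mu,\lambda_1)$ gives uniqueness of $(\mu,\geq\delta)$-limit models. Stability in a long enough interval $[\mu^+,\lambda_2)$, together with continuity of $\mu^+$-nonsplitting, gives that chains of $\mu^+$-saturated models of cofinality $\geq\delta$ have $\mu^+$-saturated unions.
\item (Main Theorem \ref{main1}) Both conclusions hold without these extra hypotheses. The second conclusion in turn implies $\delta$-local character of $\mu$-nonsplitting.
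\end{enumerate}
\end{theorem}

The last step is the good frame, where the difficult axiom is uniqueness. It is stated in \cite[Proposition 4.5]{leung}, but the successor step of that proof uses an isomorphism that moves the base model, and Beard and Mazari-Armida \cite[Section 1]{bm} treat the statement as unsettled. We derive the case needed for the main theorems from convergence.

\begin{theorem}
Let $\K$ be $\mu$-tame.
\begin{enumerate}
\item \cite{vas17} If $\K$ is $\mu$-superstable, $\mu$-nonforking has uniqueness over limit models.
\item (Theorem \ref{uniq}) Without superstability, it has uniqueness over $(\mu,\mu)$-limit models.
\end{enumerate}
\end{theorem}

Several ideas are borrowed. Reading saturation off convergent sequences is Shelah's method of averages, which Boney and Vasey \cite{bv} applied to tame AECs at much larger cardinals. Our convergence statement is a form of Shelah's good$^+$ property \cite[III.1]{shbook}, whose link with unions of saturated models appears in \cite[Section 3]{shvas}. One lemma of tower type remains (Lemma \ref{ext}). Further credit is given where each argument is used.

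Section \ref{s2} fixes the setting and lists the textbook facts that we quote. Section \ref{s3} restates the basic properties of nonsplitting in terms of invariant types. Sections \ref{s4}, \ref{s5} and \ref{s6} carry out the three steps above. Section \ref{s7} treats superlimits and the remaining superstability criteria, and Section \ref{s8} assembles the main theorems. No result of \cite{leung} is used in the proofs.

\section{Preliminaries}\label{s2}

The following is in force from now on.

\begin{assum}\label{assum}\leavevmode
\begin{enumerate}
\item $\K$ is an AEC with amalgamation, joint embedding and no maximal models. We work inside its monster model $\mn$.
\item $\mu\geq\ls$ is regular and $\K$ is stable in $\mu$.
\item $\K$ is $\mu$-tame: distinct types over a model differ over a submodel of size $\mu$.
\item $\K$ has continuity of $\mu$-nonsplitting (Definition \ref{spl}).
\end{enumerate}
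\end{assum}

The type $\gtp(a/A)$ is the orbit of $a$ under $\Aut(\mn/A)$, and $a\equiv_Ab$ means that $a$ and $b$ have the same type over $A$. Every $\K$-embedding between models extends to an automorphism of $\mn$. A set is \emph{small} if it has size at most $\mu$. We write $Aa$ for $A\cup\{a\}$. Unless we say otherwise, the letters $L,M,N$ denote models in $K_\mu$.

\begin{definition}
Let $\lambda\geq\mu$.
\begin{enumerate}
\item For $M\leq N$ in $K_\lambda$, we write $M<_uN$ ($N$ is \emph{universal} over $M$) if every set of size $\leq\lambda$ is mapped into $N$ by some member of $\Aut(\mn/M)$. We write $M\leq_uN$ if $M<_uN$ or $M=N$.
\item A \emph{u-chain} is an increasing sequence $\langle M_i:i<\sigma\rangle$ in $K_\lambda$, of limit length, with $M_i<_uM_{i+1}$ for all $i$. If $\sigma<\lambda^+$, its union is a \emph{$(\lambda,\sigma)$-limit} over $M_0$. The union is a \emph{$(\lambda,\geq\delta)$-limit} over $M_0$ if moreover $\cf(\sigma)\geq\delta$.
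\item A model is \emph{$\mu^+$-saturated} if it realizes all types over its small submodels. In $K_{\mu^+}$ we just say \emph{saturated}.
\end{enumerate}
\end{definition}

\begin{definition}\label{spl}
Let $\lambda\geq\mu$ and $M\in K_\lambda$, and let $W\geq M$.
\begin{enumerate}
\item $\gtp(a/W)$ \emph{$\lambda$-splits} over $M$ if there are $N\in K_\lambda$ and $f\in\Aut(\mn/M)$ such that $M\leq N\leq W$, $f(N)\leq W$ and $f(a)\not\equiv_{f(N)}a$.
\item \emph{Continuity of $\lambda$-nonsplitting} says the following for every u-chain $\langle M_i:i<\sigma\rangle$ in $K_\lambda$ with $\sigma<\lambda^+$: if no $\gtp(a/M_i)$ $\lambda$-splits over $M_0$, then neither does $\gtp(a/\bigcup_iM_i)$.
\item A regular $\theta\leq\lambda$ is a \emph{local character cardinal} for $\lambda$ if for every u-chain $\langle M_i:i<\theta\rangle$ in $K_\lambda$ and every $a$, there is $i$ such that $\gtp(a/\bigcup_jM_j)$ does not $\lambda$-split over $M_i$.
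\item $\K$ has \emph{$\delta$-local character} of $\lambda$-nonsplitting if every regular $\theta\in[\delta,\lambda]$ is such a cardinal. It is \emph{$\lambda$-superstable} if it is stable in $\lambda$ and this holds for $\delta=\aleph_0$.
\end{enumerate}
When $\lambda$ is omitted it is $\mu$.
\end{definition}

Nonsplitting persists when the base grows or the domain shrinks. We do not require u-chains to be continuous. Replacing each term of limit index by the union of its predecessors shows that this changes none of the notions above.

\begin{fact}\label{basic}\leavevmode
\begin{enumerate}
\item \cite[II.1.16]{shbook}, \cite[Claim 2.9]{gv06} Let $\K$ be stable in $\lambda\geq\mu$. If $\langle M_j:j<\lambda\rangle$ is increasing in $K_\lambda$ and each $M_{j+1}$ realizes all types over $M_j$, then $M_0<_u\bigcup_jM_j$. In particular universal extensions exist in $K_\lambda$.
\item (Back and forth, see \cite[Fact 1.3.6]{shvi}) Let $\langle M_i:i<\theta\rangle$ and $\langle N_i:i<\theta\rangle$ be u-chains in $K_\mu$ with $\theta$ regular and $M_0=N_0$. There is $f\in\Aut(\mn/M_0)$ such that each $f(M_i)$ lies in some $N_j$ and each $N_j$ lies in some $f(M_i)$.
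\item \cite[Theorem 11.1]{bal} An increasing $\omega$-sequence of types over models has a common extension.
\end{enumerate}
\end{fact}

We use the routine consequences freely. A $\mu^+$-saturated model $W$ contains a universal extension of each $M\leq W$. Hence each subset of $W$ of size $\leq\mu^+$ lies in a saturated submodel of size $\mu^+$. The saturated models in $K_{\mu^+}$ are the unions of the u-chains of length $\mu^+$ in $K_\mu$. They are all isomorphic, and they are universal in $K_{\mu^+}$. Finally, if $M<_uN$ in $K_\lambda$, then $N$ contains a limit model over $M$ of any length below $\lambda^+$. So a u-chain can be \emph{interleaved} with a u-chain of limit models of a prescribed length, having the same union.

\begin{definition}\label{frame}
Let $\delta\leq\mu$ be regular and let $K^\delta$ be the class of $(\mu,\geq\delta)$-limit models. A \emph{good frame on $K^\delta$} is a relation ``$q\in\gs(N)$ is independent over $M$'', defined for $M\leq_uN$ in $K^\delta$ and invariant under $\Aut(\mn)$, with the properties below. All models mentioned are in $K^\delta$.
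\begin{enumerate}
\item Monotonicity and transitivity: for $M\leq_uM'\leq_uN$, a type $q\in\gs(N)$ is independent over $M$ iff $q$ is independent over $M'$ and $q\rs M'$ is independent over $M$.
\item Existence: each $q\in\gs(M)$ is independent over $M$.
\item Extension: if $q\in\gs(N)$ is independent over $M$ and $N\leq_uN'$, then so is some extension of $q$ in $\gs(N')$.
\item Uniqueness: types in $\gs(N)$ that are independent over $M$ and agree on $M$ are equal.
\item Local character $\delta$: each type over the union of a u-chain of cofinality $\geq\delta$ is independent over some term.
\item Continuity: if $N$ is the union of a u-chain $\langle M_i:i<\sigma\rangle$, $q\in\gs(N)$, and each $q\rs M_i$ is independent over $M_0$, then so is $q$.
\end{enumerate}
The frame has \emph{symmetry} if, whenever $\gtp(a/N)$ is independent over $M$ and $b\in N$, there is $N'\geq_uM$ containing $a$ such that $\gtp(b/N')$ is independent over $M$.
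\end{definition}

In (5) and (6) the chains need not be continuous below their union, since $K^\delta$ may not be closed under short unions. This is how the axioms are applied in \cite{leung}. Following \cite{vas16}, we say $q\in\gs(N)$ \emph{does not $\mu$-fork} over $M\leq N$ if it does not split over some $M_0<_uM$.

\section{Properties of invariant types}\label{s3}

The results of this section are known, but we prove them in the form we need. It is convenient to treat all the nonsplitting extensions of a type as a single object.

\begin{definition}
An \emph{$M$-invariant type} $p$ assigns a type $p|A$ over $A$ to each small set $A$, in such a way that $p|B$ extends $p|A$ when $A\subseteq B$, and $f(p|A)=p|f(A)$ for all $f\in\Aut(\mn/M)$. We say $p$ is \emph{based in} $W$ if it is $M$-invariant for some $M\leq W$. For a set $B$ of any size, $a\models p|B$ means that $a$ realizes $p|A$ for every small $A\subseteq B$.
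\end{definition}

Automorphisms act on invariant types by $(fp)|f(A)=f(p|A)$, and $M$-invariance means that $\Aut(\mn/M)$ fixes $p$. The first lemma restates weak uniqueness and extension for nonsplitting \cite[Section 6]{gv06}.

\begin{lemma}\label{inv}
If $M<_uN$, then $p\mapsto p|N$ is a bijection from the $M$-invariant types to the types over $N$ that do not split over $M$. In particular there are at most $\mu$ many $M$-invariant types.
\end{lemma}
\begin{proof}
By invariance $p|N$ does not split over $M$. It determines $p$, because every small set can be mapped into $N$ over $M$.

Suppose $\gtp(a/N)$ does not split over $M$. For $L\geq M$, choose $f\in\Aut(\mn/M)$ with $f(L)\leq N$ and put $p|L=\gtp(f^{-1}(a)/L)$. If $g$ is another choice, nonsplitting applied to $f(L)$ and $gf^{-1}$ gives $f^{-1}(a)\equiv_Lg^{-1}(a)$. So $p|L$ does not depend on the choice. It follows that these types cohere, are $M$-invariant and include $\gtp(a/N)$. Define $p$ on other small sets by restriction.
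\end{proof}

Part (3) below is the direct limit argument of \cite[Section 5]{bon}.

\begin{lemma}\label{tools}
Let $p$ be $M$-invariant.
\begin{enumerate}
\item Let $M\subseteq A\subseteq B$ be small, $f\in\Aut(\mn/M)$ and $a\models p|f(A)$. There is an automorphism $g$ that agrees with $f$ on $A$ and has $a\models p|g(B)$.
\item Let $\langle N_i:i<\sigma\rangle$ be a u-chain with $M\leq N_0$ and $\sigma<\mu^+$. If $a\models p|N_i$ for all $i$, then $a\models p|\bigcup_iN_i$.
\item If $|B|\leq\mu^+$, there is $a\models p|B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pick $a'\models p|f(B)$ and $h\in\Aut(\mn/f(A))$ with $h(a')=a$. Let $g=hf$.

(2) By continuity of nonsplitting and Lemma \ref{inv}, $a\models p'|\bigcup_iN_i$ for some $N_0$-invariant $p'$. Since $p'$ and $p$ agree on $N_1>_uN_0$, they are equal.

(3) Cover $B$ by a continuous u-chain $\langle N_\alpha:\alpha<\mu^+\rangle$ with $N_0=M$, and fix $a\models p|M$. Build increasing embeddings $f_\alpha:N_\alpha\to\mn$ over $M$ with $a\models p|f_\alpha(N_\alpha)$, using (1) at successors and (2) at limits. Extend their union to an automorphism $F$. Then $F^{-1}(a)\models p|B$.
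\end{proof}

The next lemma is \cite[Claim 3.3]{sh394}. For the first part of its corollary, see \cite{bgvv}.

\begin{lemma}\label{nochain}
There is no element $a$ and increasing continuous chain $\langle M_i:i\leq\mu\rangle$ in $K_\mu$ such that $\gtp(a/M_{i+1})$ splits over $M_i$ for all $i<\mu$.
\end{lemma}
\begin{proof}
Otherwise let $N_i$ and $f_i$ witness the splitting over $M_i$. Let $\kappa\leq\mu$ be least with $2^\kappa>\mu$. For $\eta\in2^{\leq\kappa}$ we choose automorphisms $h_\eta$, each agreeing with $h_{\eta\rs i}$ on $M_i$. Start with the identity. For $\rho$ of length $i$, put $h_{\rho0}=h_\rho$ and $h_{\rho1}=h_\rho f_i$. At limits extend the union of the embeddings $h_{\eta\rs i}\rs M_i$.

Suppose $\eta,\nu\in2^\kappa$ extend $\rho0$ and $\rho1$ respectively, where $\rho$ has length $i$. Over $B_\rho=h_\rho f_i(N_i)$ we have
$$h_\eta(a)\equiv h_\rho(a)\not\equiv h_\rho f_i(a)\equiv h_\nu(a).$$
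This gives $2^\kappa$ types over the small set $\bigcup_{\rho\in2^{<\kappa}}B_\rho$, contradicting stability.
\end{proof}

\begin{corollary}\label{lc}\leavevmode
\begin{enumerate}
\item $\mu$ is a local character cardinal. So each type over the union of a u-chain of cofinality $\mu$ is the restriction of a type invariant over some term.
\item If $W$ is $\mu^+$-saturated, then for each $a$ there is a unique $p$ based in $W$ with $a\models p|W$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Suppose the type of $a$ over the union of a continuous u-chain $\langle M_i:i<\mu\rangle$ splits over every term. By continuity of nonsplitting, for each $i$ there is $j<\mu$ such that $\gtp(a/M_j)$ splits over $M_i$. As $\mu$ is regular, some continuous subchain contradicts Lemma \ref{nochain}. The second sentence follows by Lemma \ref{inv}.

(2) If $\gtp(a/W)$ split over every $M\leq W$, we could build in $W$ a chain forbidden by Lemma \ref{nochain}. So it does not split over some $M\leq W$. By Lemma \ref{inv}, all the types $\gtp(a/N)$ with $M<_uN\leq W$ are restrictions of one $M$-invariant type. Any two candidates are invariant over a common $M'\leq W$ and agree on a universal extension of $M'$ inside $W$, so they are equal.
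\end{proof}

\section{Symmetry}\label{s4}

\begin{theorem}\label{sym}
Let $p$ and $s$ be $M$-invariant. If $a\models p|M$ and $b\models s|Ma$, then $a\models p|Mb$.
\end{theorem}
\begin{proof}
By invariance, all pairs $(a,b)$ with $a\models p|M$ and $b\models s|Ma$ have the same type $R$ over $M$. Likewise all pairs $(a,b)$ with $b\models s|M$ and $a\models p|Mb$ have the same type $R'$ over $M$. It suffices to show $R=R'$, so suppose not. For $\alpha<\mu^+$ let $a_\alpha$ and $b_\alpha$ realize $p$ and $s$ over $M\cup\{a_\beta,b_\beta:\beta<\alpha\}$. Then $(a_\alpha,b_\beta)$ realizes $R$ if $\alpha<\beta$, and $R'$ if $\beta<\alpha$.

\smallskip
\noindent\emph{Claim.} For each $N\geq M$ there is $N'\geq N$ such that $\gtp(a_\alpha/N')$ splits over $N$ for all large enough $\alpha<\mu^+$.
\smallskip

Take a continuous u-chain $\langle N_\alpha:\alpha<\mu^+\rangle$ with $N_0=N$ and $a_\alpha\in N_{\alpha+1}$. For each $\beta$ of cofinality $\mu$, Corollary \ref{lc}(1) gives $\gamma<\beta$ and an $N_\gamma$-invariant $t$ with $b_\beta\models t|N_\beta$. By Fodor's lemma $\gamma$ is constant on a stationary set. There are at most $\mu$ many $N_\gamma$-invariant types, so $t$ is constant on an unbounded set $S$. By Lemma \ref{tools}(3), let $b^*\models t|\bigcup_\alpha N_\alpha$. Then
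$$b^*\equiv_{N_\beta}b_\beta\quad\text{for all }\beta\in S.$$
Given $\alpha$, we may take $\beta\in S$ above it. Hence $(a_\alpha,b^*)$ realizes $R$ for \emph{every} $\alpha$.

Now fix $\beta\in S$ and $f\in\Aut(\mn/N)$ with $f(b_\beta)=b^*$. Let $L\geq N$ contain $b_\beta$, and let $N'$ contain $L$ and $f(L)$. For $\alpha>\beta$, the pair $(f(a_\alpha),b^*)=f(a_\alpha,b_\beta)$ realizes $R'$, while $(a_\alpha,b^*)$ realizes $R$. So $f(a_\alpha)\not\equiv_{f(L)}a_\alpha$, which proves the claim.

Apply the claim $\mu$ times, starting from $M$ and taking unions at limits. This gives a continuous chain $\langle M_i:i\leq\mu\rangle$. Since $\mu^+$ is regular, one $\alpha$ is large enough for all $\mu$ steps. Then $\gtp(a_\alpha/M_{i+1})$ splits over $M_i$ for all $i<\mu$, contradicting Lemma \ref{nochain}.
\end{proof}

\begin{corollary}\label{symcor}
In Theorem \ref{sym}, there is a limit model $M^b$ over $M$, of any prescribed length below $\mu^+$, such that $b\in M^b$ and $a\models p|M^b$.
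\end{corollary}
\begin{proof}
Take such a limit model containing $b$, and move it over $Mb$ by Lemma \ref{tools}(1).
\end{proof}

\begin{remark}
By Lemma \ref{inv}, the corollary gives $(\mu,\delta)$-symmetry in the sense of \cite[Definition 5.1]{leung} for every $\delta$. We have not used tameness so far. Regularity of $\mu$ entered Theorem \ref{sym} only to supply a local character cardinal $\theta\leq\mu$, so that Fodor's lemma applies to the ordinals of cofinality $\theta$. Superstability supplies $\theta=\aleph_0$, and it also implies continuity of nonsplitting \cite[Section 2]{vv}. So the same proof shows that a $\mu$-superstable AEC with a monster model has $\mu$-symmetry, for any $\mu\geq\ls$. In \cite{vv} this is derived under tameness, or under superstability throughout $[\mu,h(\mu))$.
\end{remark}

\section{Convergence and saturated models}\label{s5}

\begin{definition}
A \emph{Morley sequence} in an invariant type $p$ is a sequence $\langle M_\alpha,a_\alpha:\gamma\leq\alpha<\mu^+\rangle$ such that the $M_\alpha$ increase, $p$ is $M_\gamma$-invariant, and $a_\alpha\in M_{\alpha+1}$ realizes $p|M_\alpha$.
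\end{definition}

We show that the models of a Morley sequence can be enlarged to absorb any given element, while the $a_\alpha$ stay the same. The construction adapts the extension lemmas for towers in \cite{shvi} and \cite[3.1.8]{js}.

\begin{lemma}\label{ext}
Let $\langle M_\alpha,a_\alpha\rangle$ be a Morley sequence in $p$ and let $c$ be an element. There is a Morley sequence $\langle M'_\alpha,a_\alpha:\gamma\leq\alpha<\mu^+\rangle$ in $p$, defined on a final segment of the indices, such that $c\in M'_\gamma$, the $M'_\alpha$ form a u-chain, and $M_\alpha<_uM'_\alpha$ for all $\alpha\geq\gamma$.
\end{lemma}
\begin{proof}
It suffices to treat two cases: (a) $c$ lies in the first model; (b) the $M_\alpha$ form a u-chain. Indeed, one application of (a), to any element of the first model, reduces the general case to (b).

Let $W=\bigcup_\alpha M_\alpha$. There are $\gamma$ and an $M_\gamma$-invariant $s$ with $c\models s|W$. In case (a) take $s|A=\gtp(c/A)$, and in case (b) use Corollary \ref{lc}(2). For $\gamma\leq\alpha<\mu^+$ we choose $f_\alpha\in\Aut(\mn/M_\gamma)$ and $N_\alpha$ such that:
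\begin{enumerate}
\item $f_\alpha$ agrees with $f_\beta$ on $M_\beta a_\beta$ for $\gamma\leq\beta<\alpha$;
\item $c\models s|f_\alpha(M_\alpha a_\alpha)$;
\item $N_\alpha$ is universal over a model containing $c$, $f_\alpha(M_\alpha)$ and all earlier $N_\beta$;
\item $f_\alpha(a_\alpha)\models p|N_\alpha$.
\end{enumerate}

At stage $\alpha$, let $A\subseteq M_\alpha$ be the union of $M_\gamma$ and the sets $M_\beta a_\beta$ for $\beta<\alpha$. There is $f\in\Aut(\mn/M_\gamma)$ that satisfies (1) and has $c\models s|f(A)$. For $\alpha=\gamma$ take the identity, and for a successor take the previous map. For a limit, $A$ is the model $\bigcup_{\beta<\alpha}M_\beta$, and we let $f$ extend the union of the earlier embeddings. Then $c\models s|f(A)$ holds trivially in case (a), and by Lemma \ref{tools}(2) in case (b).

By Lemma \ref{tools}(1), we may change $f$ outside $A$ so that $c\models s|L$, where $L=f(M_\alpha)$. Choose $N_\alpha$ as in (3) and let $a\models p|N_\alpha$. Both $a$ and $f(a_\alpha)$ realize $p|L$. Composing $f$ with an automorphism over $L$, we get $f_\alpha$ with $f_\alpha(a_\alpha)=a$. Now $p$ and $s$ are $L$-invariant, $c\models s|L$ and $a\models p|Lc$. Theorem \ref{sym} gives $c\models s|La$, which is (2).

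Let $F$ be an automorphism extending every $f_\alpha\rs M_\alpha$. By (2) we have $F^{-1}(c)\models s|W$, so $F^{-1}(c)\equiv_Wc$ by tameness. Hence we may choose $F$ so that $F(c)=c$. The models $M'_\alpha=F^{-1}(N_\alpha)$ are as required.
\end{proof}

\begin{theorem}[Convergence]\label{conv}
Let $\langle M_\alpha,a_\alpha\rangle$ be a Morley sequence in $p$ and let $A$ be small. Then $a_\alpha\models p|A$ for all large enough $\alpha<\mu^+$.
\end{theorem}
\begin{proof}
Write $A\subseteq\{c_j:j<\mu\}$. For $j\leq\mu$ we build Morley sequences $\langle M^j_\alpha,a_\alpha:\gamma_j\leq\alpha<\mu^+\rangle$, starting with the given one. At step $j+1$ apply Lemma \ref{ext} to $c_j$. At a limit $j$ put $\gamma_j=\sup_{k<j}\gamma_k$ and $M^j_\alpha=\bigcup_{k<j}M^k_\alpha$. This is the union of a u-chain, so $a_\alpha\models p|M^j_\alpha$ by Lemma \ref{tools}(2). At the end $A\subseteq M^\mu_\alpha$ for all $\alpha\geq\gamma_\mu$.
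\end{proof}

It follows that over $\mu^+$-saturated models, invariant extensions behave like coheirs.

\begin{corollary}\label{coheir}
Let $W$ be $\mu^+$-saturated and let $p$ be based in $W$.
\begin{enumerate}
\item For every small $A$, the type $p|A$ is realized in $W$.
\item Suppose $a\models p|W$ and $W\subseteq B$. If $\gtp(a/A)$ is realized in $W$ for every small $A\subseteq B$, then $a\models p|B$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Build a Morley sequence in $p$ inside $W$ and apply Theorem \ref{conv}.

(2) Fix a small $A\subseteq B$. Build a Morley sequence in $p$ inside $W$ by letting $a_\alpha\in W$ realize $\gtp(a/M_\alpha\cup A)$. For large $\alpha$ we get $\gtp(a/A)=\gtp(a_\alpha/A)=p|A$.
\end{proof}

\begin{proposition}\label{chain}
Let $\theta$ be regular and let $W$ be the union of an increasing chain $\langle W^i:i<\theta\rangle$ of $\mu^+$-saturated models.
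\begin{enumerate}
\item If $\theta>\mu$ or $\theta$ is a local character cardinal, then $W$ is $\mu^+$-saturated.
\item If $W$ is $\mu^+$-saturated, then for each $a$ there is $p$ based in some $W^i$ with $a\models p|W$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\theta>\mu$, each small subset of $W$ lies in some $W^i$. Then (1) is clear and (2) follows from Corollary \ref{lc}(2). So let $\theta\leq\mu$.

(1) Let $N\leq W$ and let $a$ be an element. Choose a u-chain $\langle N_i:i<\theta\rangle$ with $N\cap W^i\subseteq N_i\leq W^i$. By local character and Lemma \ref{inv}, $a\models p|\bigcup_jN_j$ for some $p$ that is invariant over some $N_i$. By Corollary \ref{coheir}(1), the type $\gtp(a/N)=p|N$ is realized in $W^i$.

(2) There is $i$ such that $\gtp(a/A)$ is realized in $W^i$ for all small $A\subseteq W$. Otherwise pick a counterexample $A_i$ for each $i$. Then $\bigcup_iA_i$ is small, and the type of $a$ over it is not realized in $W$. Now take $p$ based in $W^i$ with $a\models p|W^i$, and apply Corollary \ref{coheir}(2).
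\end{proof}

\section{Limit models and the good frame}\label{s6}

For a saturated $W\in K_{\mu^+}$, we let $\langle W_\alpha:\alpha<\mu^+\rangle$ denote a continuous u-chain in $K_\mu$ with union $W$. We may prescribe $W_0$. \emph{Almost all} means all members of some club in $\mu^+$. Any two such resolutions of $W$ agree at almost all $\alpha$, and if $W\leq W'$ then $W_\alpha\leq W'_\alpha$ for almost all $\alpha$.

\begin{lemma}\label{pair}
Each saturated $W\in K_{\mu^+}$ has a saturated extension $W'\in K_{\mu^+}$ such that $W_\alpha<_uW'_\alpha$ for almost all $\alpha$ of cofinality $\mu$.
\end{lemma}
\begin{proof}
By Lemma \ref{inv}, at most $\mu^+$ types are based in a model of size $\mu^+$. So by Lemma \ref{tools}(3) there is an increasing chain $\langle V^j:j\leq\mu\rangle$ of saturated models in $K_{\mu^+}$ such that $V^0=W$ and $V^{j+1}$ realizes $p|V^j$ for every $p$ based in $V^j$. Put $W'=V^\mu$.

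For almost all $\alpha$, the models $V^j_\alpha$ increase with $j$, and $V^{j+1}_\alpha$ realizes $p|V^j$ whenever $j<\mu$ and $p$ is $V^j_\beta$-invariant for some $\beta<\alpha$. If moreover $\cf(\alpha)=\mu$, then by Corollary \ref{lc}(1) every type over $V^j_\alpha$ is a restriction of such a $p$, and so is realized in $V^{j+1}_\alpha$. Now apply Fact \ref{basic}(1).
\end{proof}

As in \cite[II.4]{shbook}, we compare two limit lengths through a rectangular array of models. Here the array is obtained by resolving a chain of saturated models.

\begin{theorem}\label{reflect}
Let $\theta\leq\mu$ be regular. Suppose every increasing chain of length $\theta$ of saturated models in $K_{\mu^+}$ has a saturated union. Then $\theta$ is a local character cardinal, and every $(\mu,\theta)$-limit over a model $M$ is a $(\mu,\mu)$-limit over $M$.
\end{theorem}
\begin{proof}
Fix $M$. By Fact \ref{basic}(2), it is enough to find one u-chain of length $\theta$ starting at $M$ such that its union is a $(\mu,\mu)$-limit over $M$, and each type over the union does not split over some term.

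Build an increasing chain $\langle W^i:i<\theta\rangle$ of saturated models in $K_{\mu^+}$, with $M\leq W^0$ and $W^{i+1}=(W^i)'$ as in Lemma \ref{pair}. Its union $W$ is saturated by hypothesis. Start all resolutions at $M$.

Every $p$ based in $W$ is based in some $W^i$. To see this, take $a\models p|W$ by Lemma \ref{tools}(3), and apply Proposition \ref{chain}(2) and the uniqueness in Corollary \ref{lc}(2). Since at most $\mu$ types are invariant over each $W_\beta$, almost all $\alpha$ of cofinality $\mu$ satisfy:
\begin{enumerate}
\item $\langle W^i_\alpha:i<\theta\rangle$ is a u-chain with union $W_\alpha$;
\item if $\beta<\alpha$, every $W_\beta$-invariant type is $W^i_\alpha$-invariant for some $i$.
\end{enumerate}
Fix such an $\alpha$. The chain $\langle W_\beta:\beta<\alpha\rangle$ shows that $W_\alpha$ is a $(\mu,\mu)$-limit over $M$. By Corollary \ref{lc}(1) and item (2), each type over $W_\alpha$ does not split over some $W^i_\alpha$. So the chain in (1), with its first term replaced by $M$, is as required.
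\end{proof}

We turn to uniqueness of nonforking. The idea of transporting a counterexample along isomorphisms of limit models is from \cite{vas17}. We use it to form a Morley sequence, where \cite{vas17} forms a tree.

\begin{theorem}\label{uniq}
Let $M$ be a $(\mu,\mu)$-limit. Each $q\in\gs(M)$ extends to exactly one $M$-invariant type, and that type is invariant over some $M_0<_uM$.
\end{theorem}
\begin{proof}
By Corollary \ref{lc}(1), $q=r|M$ for a type $r$ that is invariant over some $M_0$ over which $M$ is a $(\mu,\mu)$-limit. Let $p$ be $M$-invariant with $p|M=q$. We show that $p=r$.

Take $W\leq W'$ as in Lemma \ref{pair}, with $W_0=W'_0=M_0$. The set $S$ of ordinals $\alpha$ with $\cf(\alpha)=\mu$ and $W_\alpha<_uW'_\alpha$ is stationary. For $\alpha\in S$, Fact \ref{basic}(2) gives $f_\alpha\in\Aut(\mn/M_0)$ with $f_\alpha(M)=W_\alpha$. Put $p_\alpha=f_\alpha p$. Since $f_\alpha r=r$, the type $p_\alpha$ is $W_\alpha$-invariant and $p_\alpha|W_\alpha=r|W_\alpha$. By Corollary \ref{coheir}(1), choose $a_\alpha\in W$ realizing $p_\alpha|W'_\alpha$. In particular $a_\alpha\models r|W_\alpha$.

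Every unbounded subset of $S$ can be thinned so that each $a_\alpha$ lies in the next model, and then the pairs $(W_\alpha,a_\alpha)$ form a Morley sequence in $r$. So by Theorem \ref{conv}, for each $\beta$ we have $a_\alpha\models r|W'_\beta$ for all large enough $\alpha\in S$. As $S$ is stationary, some $\alpha\in S$ is large enough for every $\beta<\alpha$. Lemma \ref{tools}(2) then gives $a_\alpha\models r|W'_\alpha$.

Thus the $W_\alpha$-invariant types $p_\alpha$ and $r$ agree on $W'_\alpha>_uW_\alpha$. By Lemma \ref{inv} they are equal, and so $p=f_\alpha^{-1}r=r$.
\end{proof}

\begin{corollary}\label{framecor}
If $\K$ has $\delta$-local character of $\mu$-nonsplitting, then $\mu$-nonforking is a good frame on $K^\delta$, and it has symmetry.
\end{corollary}
\begin{proof}
By Proposition \ref{chain}(1) and Theorem \ref{reflect}, every $M\in K^\delta$ is a $(\mu,\mu)$-limit. By Lemma \ref{inv} and Theorem \ref{uniq}, a type $q\in\gs(N)$ does not $\mu$-fork over $M$ iff it is the restriction of the unique $M$-invariant type extending $q\rs M$. Invariance and items (1)--(4) of Definition \ref{frame} follow at once. For local character, a type that does not split over the term $M_i$ of a u-chain does not $\mu$-fork over $M_{i+1}$. Continuity is Lemma \ref{tools}(2), and symmetry is Corollary \ref{symcor}.
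\end{proof}

The two converses below use known arguments. The first follows \cite[Lemma 4.2]{bgkv} and \cite[Propositions 4.18, 4.19]{leung}, and the second follows \cite[Lemma 4.12]{vas18}.

\begin{proposition}\label{canon}
If there is a good frame on $K^\delta$, then $\K$ has $\delta$-local character of $\mu$-nonsplitting, and the frame is $\mu$-nonforking.
\end{proposition}
\begin{proof}
Suppose $M<_uN$ and $q\in\gs(N)$ is independent over $M$. We first show that $q$ does not split over $M$. Given $f\in\Aut(\mn/M)$, take $N'\in K^\delta$ universal over both $N$ and $f(N)$. Extend $q$ to $q'\in\gs(N')$ independent over $M$. By invariance, monotonicity and uniqueness, $f(q)=q'\rs f(N)$. So $f(q)$ and $q$ agree on every common submodel of $f(N)$ and $N$, as needed.

Any u-chain can be interleaved with one in $K^\delta$. So local character of the frame gives $\delta$-local character of nonsplitting.

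Now let $M\leq_uN$ and let $q\in\gs(N)$ be independent over $M$. By local character and transitivity, $q$ is independent over some $M_0<_uM$. By the first paragraph, $q$ does not $\mu$-fork over $M$. Conversely, suppose $q$ does not $\mu$-fork over $M$. The independent extension of $q\rs M$ to $N$ does not $\mu$-fork over $M$ either, so it equals $q$ by Corollary \ref{framecor}.
\end{proof}

\begin{proposition}\label{lesstame}
Suppose $\K$ is $(<\mu)$-tame, that is, distinct types over a model differ over a subset of size $<\mu$. Let $\theta<\mu$ be regular. If every $(\mu,\theta)$-limit is a $(\mu,\mu)$-limit, then $\theta$ is a local character cardinal.
\end{proposition}
\begin{proof}
Let $M$ be the union of a u-chain $\langle M_i:i<\theta\rangle$, and suppose $\gtp(a/M)$ splits over every term. By $(<\mu)$-tameness there are $f_i\in\Aut(\mn/M_i)$ and sets $A_i$ of size $<\mu$ such that $A_i\cup f_i(A_i)\subseteq M$ and $f_i(a)\not\equiv_{f_i(A_i)}a$. The union $A$ of all the sets $A_i\cup f_i(A_i)$ has size $<\mu$. Since $M$ is a $(\mu,\mu)$-limit, some $b\in M$ realizes $\gtp(a/A)$. Choose $i$ with $b\in M_i$. Over $f_i(A_i)$ we get $f_i(a)\equiv f_i(b)=b\equiv a$, a contradiction.
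\end{proof}

\section{Superlimits, stability in a tail and $U$-rank}\label{s7}

The remaining criteria follow from the previous sections by standard arguments; compare \cite[Section 5]{vas16} and \cite[Sections 6, 7]{leung}. A model $V\in K_{\mu^+}$ is a \emph{$\delta$-superlimit} if it is universal in $K_{\mu^+}$, it is not maximal, and every increasing chain of copies of $V$ of regular length in $[\delta,\mu^+]$ has union isomorphic to $V$. A \emph{superlimit} is an $\aleph_0$-superlimit.

\begin{proposition}\label{superlimit}
Let $\delta\leq\mu$ be regular. $K_{\mu^+}$ has a $\delta$-superlimit iff every increasing chain of $\mu^+$-saturated models of cofinality $\geq\delta$ has a $\mu^+$-saturated union.
\end{proposition}
\begin{proof}
If the condition on chains holds, the saturated model in $K_{\mu^+}$ is a $\delta$-superlimit.

Conversely let $V$ be a $\delta$-superlimit. By universality there is a chain of length $\mu^+$ in $K_{\mu^+}$ that alternates between copies of $V$ and saturated models. Its union is both saturated and isomorphic to $V$. So the condition holds for chains in $K_{\mu^+}$. Now let $\langle W^i:i<\theta\rangle$ be any increasing chain of $\mu^+$-saturated models, where $\theta\in[\delta,\mu]$ is regular, and let $N\leq\bigcup_iW^i$. Choose increasing saturated $V^i\leq W^i$ of size $\mu^+$ with $N\cap W^i\subseteq V^i$. Their union is saturated, so it realizes all types over $N$. Cofinalities above $\mu$ are covered by Proposition \ref{chain}(1).
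\end{proof}

For solvability we use the following characterization.

\begin{fact}\cite[Lemma 2.19]{gv17}\label{solv}
$\K$ is $(\mu^+,\mu^+)$-solvable iff there is an AEC $\K'$, in a vocabulary containing that of $\K$, such that $\operatorname{LS}(\K')\leq\mu^+$, $\K'$ has arbitrarily large models, and the reduct of each model in $K'_{\mu^+}$ is a superlimit of $\K$.
\end{fact}

\begin{proposition}\label{up}
If $\K$ is $\mu$-superstable, then it is $(\mu^+,\mu^+)$-solvable. Moreover, for each $\lambda>\mu$ it is $\lambda$-superstable and has continuity of $\lambda$-nonsplitting.
\end{proposition}
\begin{proof}
By Proposition \ref{chain}(1), the $\mu^+$-saturated models are closed under unions of chains. By induction on $|A|$, each subset $A$ of such a model lies in a $\mu^+$-saturated submodel of size $|A|+\mu^+$: when $|A|>\mu^+$, exhaust $A$ by a chain of smaller ones. So these models form an AEC with L\"owenheim--Skolem number $\mu^+$, and Fact \ref{solv} gives solvability.

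We prove stability in $\lambda$ by induction. It suffices to count the types over a $\mu^+$-saturated $W$ of size $\lambda$. By tameness, $\gtp(a/W)$ is determined by the invariant type $p$ of Corollary \ref{lc}(2). If $\lambda=\mu^+$, there are at most $\mu^+$ such $p$. If $\lambda>\mu^+$, write $W$ as the union of a chain of $\cf(\lambda)$ smaller $\mu^+$-saturated models $W^i$. By Proposition \ref{chain}(2), $p$ is based in some $W^i$, and then it is determined by $\gtp(a/W^i)$. Hence $|\gs(W)|\leq\sum_i|\gs(W^i)|\leq\lambda$.

Now let $M$ be the union of a u-chain $\langle M_i\rangle$ in $K_\lambda$ of length $<\lambda^+$. Interleave it with $\mu^+$-saturated models. By Proposition \ref{chain}, $a\models p|M$ for some $p$ based in some $M_i$. By invariance and tameness, $\gtp(a/M)$ does not $\lambda$-split over $M_i$. This proves superstability.

For continuity, take $g\in\Aut(\mn/M_i)$ with $g(M)\leq M_{i+1}$. By nonsplitting, $g(a)\equiv_{g(M)}a$. So if $\gtp(a/M)$ $\lambda$-splits over $M_0$, then so does $\gtp(a/g(M))$, and hence so does $\gtp(a/M_{i+1})$.
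\end{proof}

The next proof is Shelah's tree argument for unsuperstable theories, written for invariant types.

\begin{proposition}\label{tail}
Let $\lambda>\mu$ with $\lambda^{\aleph_0}>\lambda$. If $\K$ is stable in $\lambda$ and has continuity of $\lambda$-nonsplitting, then it is $\lambda$-superstable.
\end{proposition}
\begin{proof}
Suppose the type of $a$ over the union of a u-chain in $K_\lambda$ $\lambda$-splits over every term. By interleaving, assume the terms are $(\lambda,\mu^+)$-limits. By continuity there is a subchain $\langle M_n:n<\omega\rangle$ such that $\gtp(a/M_{n+1})$ $\lambda$-splits over $M_n$. Each $M_n$ is $\mu^+$-saturated, so $a\models p_n|M_n$ for some $p_n$ invariant over a small $N_n\leq M_n$. The types $p_{n+1}$ and $p_n$ agree on $M_n$. They are distinct, since otherwise invariance and tameness would rule out the splitting.

Let $p$ be an automorphic image of $p_n$ and let $|B|\leq\lambda$. We claim that $p|B$ is realized, and that some image $p'\neq p$ of $p_{n+1}$ agrees with $p$ on $B$. We may assume $p=p_n$. As $M_n$ is a $(\lambda,\mu^+)$-limit, some $f\in\Aut(\mn/N_n)$ maps $B$ into $M_n$. Then $f^{-1}(a)$ and $p'=f^{-1}p_{n+1}$ work. Repeating this $\lambda$ times, each time adding to $B$ a small set on which $p'$ and $p$ differ, we obtain $\lambda$ distinct such $p'$.

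So we can choose increasing models $B_n\in K_\lambda$, and images $p_\eta$ of $p_n$ for $\eta\in{}^n\lambda$, such that the types $p_{\eta^\frown\xi}$ for $\xi<\lambda$ agree with $p_\eta$ on $B_n$ and differ pairwise on $B_{n+1}$. By tameness each $p_\eta|B_n$ is a single type over $B_n$. By Fact \ref{basic}(3), the branches give $\lambda^{\aleph_0}$ types over $\bigcup_nB_n$. This contradicts stability in $\lambda$.
\end{proof}

The \emph{$U$-rank} of a type $q$ over a limit model $M\in K_\mu$ is its foundation rank for forking extensions. That is, $U(q)\geq\beta+1$ iff there is a limit model $N\geq_uM$ and an extension $q'\in\gs(N)$ of $q$ that $\mu$-forks over $M$ and has $U(q')\geq\beta$.

\begin{proposition}\label{urank}
$\K$ is $\mu$-superstable iff $U(q)<\infty$ for every type $q$ over a limit model in $K_\mu$.
\end{proposition}
\begin{proof}
Up to isomorphism these types form a set. So the rank is always an ordinal iff there is no infinite sequence $q_n\in\gs(M_n)$ of successive forking extensions.

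Assume superstability and suppose there is such a sequence. No type over a limit model $\mu$-forks over its own domain, so the $M_n$ form a u-chain. A common extension of the $q_n$ does not split over some $M_n$. Then $q_{n+2}$ does not $\mu$-fork over $M_{n+1}$, a contradiction.

Conversely, suppose the type of $a$ over the union of a u-chain splits over every term. We may assume the terms are limit models. By continuity there is a subchain $\langle M_n:n<\omega\rangle$ such that $\gtp(a/M_{n+1})$ splits over $M_n$, and hence $\mu$-forks over $M_n$.
\end{proof}

\section{The main theorems}\label{s8}

The first theorem contains \cite[Main Theorem 8.1]{leung}. All of its conditional implications from (1) now hold outright, so the cardinals $\lambda_1,\lambda_2,\zeta$ of that statement do not appear.

\begin{mainthm}\label{main1}
Let $\K$ be an AEC with a monster model, and let $\mu>\ls$ and $\delta\leq\mu$ be regular. Assume $\K$ is $\mu$-tame, is stable in $\mu$ and has continuity of $\mu$-nonsplitting. Consider:
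\begin{enumerate}
\item $\K$ has $\delta$-local character of $\mu$-nonsplitting;
\item the $(\mu,\geq\delta)$-limit models, ordered by $\leq_u$, carry a good frame with local character $\delta$ (symmetry is not required);
\item any two $(\mu,\geq\delta)$-limit models over the same base are isomorphic over it;
\item every increasing chain of $\mu^+$-saturated models of cofinality $\geq\delta$ has a $\mu^+$-saturated union;
\item $K_{\mu^+}$ has a $\delta$-superlimit.
\end{enumerate}
Then (1), (2), (4) and (5) are equivalent, and they imply (3). The frame in (2) is necessarily $\mu$-nonforking, and it has symmetry. If $\K$ is $(<\mu)$-tame, then (3) implies (1).
\end{mainthm}

The second theorem contains \cite[Main Theorem 8.2]{leung}.

\begin{mainthm}\label{main2}
Under the same hypotheses, take $\delta=\aleph_0$ in (1)--(5), and consider also:
\begin{enumerate}\setcounter{enumi}{5}
\item $\K$ is $(\mu^+,\mu^+)$-solvable;
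\item $\K$ is stable in every $\lambda\geq\mu$ and has continuity of $\mu^{+\omega}$-nonsplitting;
\item every type over a limit model in $K_\mu$ has ordinal $U$-rank.
\end{enumerate}
Then (1), (2), (4), (5), (6) and (8) are equivalent, and they imply (3) and (7). If $\K$ is $(<\mu)$-tame, then (3) implies (1). Finally, (7) implies that $\K$ has $\aleph_0$-local character of $\mu^{+\omega}$-nonsplitting.
\end{mainthm}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Proposition \ref{chain}(1) gives (1)$\Rightarrow$(4). Theorem \ref{reflect} gives (4)$\Rightarrow$(1), and together with Fact \ref{basic}(2) it gives (4)$\Rightarrow$(3). Proposition \ref{superlimit} is (4)$\Leftrightarrow$(5). Corollary \ref{framecor} and Proposition \ref{canon} give (1)$\Leftrightarrow$(2) and the statements about the frame. Under $(<\mu)$-tameness, (3)$\Rightarrow$(1) follows from Proposition \ref{lesstame} for lengths $\theta<\mu$, and from Corollary \ref{lc}(1) for $\theta=\mu$.
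\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Items (1)--(5) are covered by Main Theorem \ref{main1}. Proposition \ref{up} shows that (1) implies (6) and (7), and Fact \ref{solv} gives (6)$\Rightarrow$(5). Proposition \ref{urank} is (1)$\Leftrightarrow$(8). The last assertion is Proposition \ref{tail} for $\lambda=\mu^{+\omega}$, which has cofinality $\aleph_0$.
\end{proof}

Only one extra hypothesis is left in Main Theorem \ref{main1}, and our proof of uniqueness of nonforking needs a long limit model as its base. This suggests two questions.

\begin{ques}
Under Assumption \ref{assum} alone, does (3) imply (1)? Is an $M$-invariant type determined by its restriction to $M$, for every $M\in K_\mu$?
\end{ques}

\end{document}
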